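\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newcommand\A{\mathbb A}
\renewcommand\P{\mathbb P}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\F{\mathbb F}
\newcommand\gm{\mathbb G_{\mathrm m}}
\newcommand\bG{\mathbf G}
\newcommand\fm{\mathfrak m}
\newcommand\fa{\mathfrak a}
\renewcommand\phi{\varphi}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Br{Br}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\CH{CH}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\Sp{Sp}
\DeclareMathOperator\PGL{PGL}
\DeclareMathOperator\Nm{Nm}
\DeclareMathOperator\Res{Res}
\DeclareMathOperator\disc{disc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\title[Grothendieck--Serre and Nisnevich in higher degrees]{On the conjectures of Grothendieck--Serre and Nisnevich for higher cohomology in mixed characteristic}
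\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Brauer group of a regular local ring $R$ embeds into that of its fraction field $K$. If $R$ contains $\Q$, the same holds for the cohomology of $\gm$ in every degree. We construct a regular local ring of mixed characteristic for which $H^3(R,\gm)\to H^3(K,\gm)$ is not injective. Next, let $\bG$ be a finite flat commutative group scheme over $\Z_{(p)}$ with $p$ odd. We prove that $H^2(R,\bG)\to H^2(K,\bG)$ is injective for all regular local $\Z_{(p)}$-algebras if and only if $\bG$ is of multiplicative type. Finally, we show that the degree three version of Nisnevich purity fails for $\gm$ in every residue characteristic, already over $\Z[x]_{(p,x)}$.

The first counterexample comes from a Brauer class on a $3$-adic tube in an affine space that extends to no Zariski neighborhood of the tube. The obstruction is the class of a point on the flag variety of $\Sp_4$.

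\vspace{3pt}

\noindent{\sc R\'esum\'e.} Nous construisons un anneau local r\'egulier $R$, de corps des fractions $K$, tel que $H^3(R,\gm)\to H^3(K,\gm)$ ne soit pas injective. Pour $p$ impair, nous d\'eterminons les sch\'emas en groupes commutatifs finis et plats sur $\Z_{(p)}$ qui v\'erifient l'analogue de la conjecture de Grothendieck--Serre en degr\'e deux. Enfin, la puret\'e de Nisnevich en degr\'e trois est en d\'efaut pour $\gm$ sur $\Z[x]_{(p,x)}$.
\end{abstract}

\maketitle

\section{Introduction and main results}
Let $R$ be a regular local ring with fraction field $K$. According to the conjecture of Grothendieck and Serre, a torsor under a reductive $R$-group scheme is trivial as soon as it is trivial over $K$. Fedorov and Panin proved this for rings containing a field~\cite{FP,Panin}, and Liu has recently proved it for unramified rings of mixed characteristic~\cite{Liu}. Nisnevich~\cite{Nis} asked for the same conclusion over $R_f$, where $f$ is a regular parameter. In equal characteristic, Fedorov~\cite{Fed} and \v{C}esnavi\v{c}ius~\cite{Ces} obtained it under an isotropy condition, which cannot be dropped.

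For a commutative group scheme $\bG$, both conjectures make sense in every degree: one asks whether
\begin{equation}\label{eq:main}
    H^n(R_f,\bG)\to H^n(K,\bG)
\end{equation}
is injective, where $f$ is a regular parameter or $f=1$. The basic case is $\bG=\gm$, $f=1$. Here the answer is positive for $n=2$ by Auslander and Goldman~\cite{AG} and Grothendieck~\cite{Gro}. Colliot-Th\'el\`ene and Sansuc~\cite{CTS} treated all groups of multiplicative type for $n\le2$. These results hold for every regular local ring. In higher degrees, Fedorov~\cite[Thm.~3]{Fed} proved that~\eqref{eq:main} is injective for all $n\ge1$ and all $\bG$ of multiplicative type when $R$ contains $\Q$. This extends~\cite[Thm.~4.2]{CTO} and is in the spirit of the theorem of Bloch and Ogus~\cite{BO}.

In this article we show that, in mixed characteristic, both higher degree statements are false. They fail for $\gm$ in the first degree not covered by the classical results. We also show that in degree two the restriction to groups of multiplicative type is sharp among finite flat group schemes.

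\subsection{Notations and conventions}
Cohomology is taken in the fppf topology; for smooth group schemes it agrees with \'etale cohomology. We write $\Br(Y):=H^2(Y,\gm)$. This group is torsion if $Y$ is regular and Noetherian. For a ring $R$ and an element $\varpi\in R$, the \emph{henselization along $\varpi$} is the henselization of the pair $(R,\varpi R)$.

A scheme over a field $L$ is \emph{pro-smooth} if it is a filtered limit of smooth $L$-schemes with affine \'etale transition morphisms. Chow groups and the motivic cohomology groups $H^{i,j}$ of such a scheme are defined as colimits. Thus $H^{2j,j}(Y,\Z/m)=\CH^j(Y)/m$.

\subsection{The multiplicative group}
Our main result is the following.

\begin{theorem}\label{th:Gm}
There is a regular local ring $R$, essentially of finite type over $\Z$ and with residue field $\F_3$, such that
\[
    H^3(R,\gm)\to H^3(K,\gm)
\]
is not injective. The kernel contains an element of order $3$, and $K$ is a purely transcendental extension of $\Q$.
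\end{theorem}

The ring is explicit. It is a localization of $\Z[x_1,\dots,x_{138},(g+3)/9]$, where $g$ is a homogeneous polynomial built from the discriminant of the Lie algebra $\mathfrak{sp}_4$. The proof is given in Section~\ref{sect:Gm}.

\subsection{Gerbes}
For finite group schemes the failure begins in degree two, and it can be described completely.

\begin{theorem}\label{th:finite}
Let $p$ be a prime and let $\bG$ be a finite flat commutative group scheme over $\Z_{(p)}$, with Cartier dual $\bG^\vee$.

{\rm(i)} If the Galois module $\bG^\vee(\overline\Q)$ is ramified at $p$, then there is a regular local ring $R$, flat and essentially of finite type over $\Z_{(p)}$, such that $H^2(R,\bG)\to H^2(K,\bG)$ is not injective.

{\rm(ii)} Assume that $p$ is odd. Then $H^2(R,\bG)\to H^2(K,\bG)$ is injective for all regular local $\Z_{(p)}$-algebras $R$ if and only if $\bG$ is of multiplicative type.
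\end{theorem}

In particular, the Bloch--Ogus injectivity fails for $H^2_{\text{\'et}}(R,\Z/p)$ when $p$ is odd, and for $H^2_{\text{\'et}}(R,\Z/4)$ when $p=2$. We prove Theorem~\ref{th:finite} in Section~\ref{sect:finite}.

\subsection{Nisnevich purity}
The rings above are ramified. Once a parameter is inverted, ramification is no longer needed.

\begin{theorem}\label{th:Nis}
Let $R$ be a regular local ring of residue characteristic $p>0$. Let $b,f$ be part of a regular system of parameters such that $b$ divides $p$ and $f$ does not. Then the kernel of
\[
    H^3(R_f,\gm)\to H^3(K,\gm)
\]
contains an infinite-dimensional $\F_p$-vector space.
\end{theorem}

This applies, for instance, to $R=\Z[x]_{(p,x)}$ and to $R=\Z_p[[x]]$, with $b=p$ and $f=x$. The proof is in Section~\ref{sect:Nis}.

\subsection{The method and related work}
All our classes are Mayer--Vietoris boundaries. One starts with a class on a punctured henselian neighborhood of a divisor and shows that it does not come from the complement of the divisor. This is the mechanism behind Mumford's example of a generically trivial class in $H^2(X,\gm)$ on a normal surface $X$; see~\cite{Gro}.

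What allows us to run it on a \emph{regular} scheme is the following observation. On the hypersurface $g=-3$, the quadratic character given by $\sqrt g$ coincides with the mod $3$ cyclotomic character. Hence a class with twisted coefficients on the complement of $\{g=0\}$ becomes a class with coefficients in $\mu_3$, that is, a Brauer class.

We detect this class by a Steenrod operation with values in Chow groups. Such obstructions go back to Atiyah and Hirzebruch~\cite{AH} and Totaro~\cite{Tot}, and our invariant is modeled on the torsion class of degree $p+1$ in the Chow ring of $B\PGL_p$ studied by Vistoli~\cite{Vis}. Equations of the form $h=\varpi^Nz$, which we use to control the complement of the divisor, are familiar from N\'eron--Popescu desingularization; see, for example,~\cite[Lm.~5.3]{Tur}.

The closest earlier results are the recent counterexamples to Gersten injectivity for algebraic $K$-theory of ramified regular local rings: with finite coefficients by Feld~\cite{Feld}, and integrally in~\cite{OAI}. We do not use them. Our classes are of a different kind, since they die on the henselization, whereas Feld's ring is complete. For positive results on $p$-adic \'etale Tate twists over henselian rings, see~\cite{Sak}.

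\subsection{Limitations}
We do not settle the conjectures of Grothendieck--Serre and Nisnevich for torsors under reductive groups over ramified rings. Our theorems concern their analogues in higher degrees. Also, Theorem~\ref{th:Gm} is proved only in residue characteristic $3$; Remark~\ref{rem:three} explains where this prime comes from. We do not know whether such a ring exists in every residue characteristic.

\section{Preliminaries}
\subsection{The Mayer--Vietoris sequence}
\begin{lemma}\label{lm:MV}
Let $R$ be a ring, let $\varpi\in R$, and let $R^h$ be the henselization along $\varpi$. Let $\bG$ be $\gm$ or a finite locally free commutative $R$-group scheme. Then there is an exact sequence
\begin{multline*}
    H^n(R[\tfrac1\varpi],\bG)\oplus H^n(R^h,\bG)\to H^n(R^h[\tfrac1\varpi],\bG)\\
    \xrightarrow{\ \partial\ }H^{n+1}(R,\bG)\to H^{n+1}(R[\tfrac1\varpi],\bG).
\end{multline*}
\end{lemma}
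\begin{proof}
The ring $R^h$ is a filtered colimit of \'etale $R$-algebras $R'$ with $R'/\varpi=R/\varpi$. Each $R'$ forms an elementary distinguished square with $R[\frac1\varpi]$, and so gives a Mayer--Vietoris sequence. The cohomology of $\bG$ commutes with filtered colimits of rings.
\end{proof}

If $R$ is a domain and $\varpi\ne0$, every class $\partial y$ therefore dies over the fraction field of $R$. In each of the three theorems, the work is to find $y$ with $\partial y\ne0$.

\subsection{Test schemes}\label{sect:test}
Let $H$ be $\SL_2$ or $\Sp_4$, let $T$ be its diagonal torus, and let $\mathcal B$ be its flag variety. Fix $q\ge2$. Let $O$ be a discrete valuation ring with fraction field $L$, uniformizer $\pi$ and residue field $\kappa$. Put
\[
    Z:=H_O/T[q]=\Spec A,\qquad Y:=\Spec A^h[\tfrac1\pi],
\]
where $A^h$ is the henselization along $\pi$. The scheme $Z$ is a torsor under $T/T[q]\simeq T$ over $H_O/T$. So it is smooth and affine over $O$, with integral fibers. It follows that $A^h$ is regular and connected, and that $Y$ is an integral pro-smooth $L$-scheme. Every character of $T$ defines a line bundle on each of $\mathcal B$, $Z$ and $Y$.

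\begin{lemma}\label{lm:test}
Consider a polynomial in the first Chern classes of these line bundles. If its value in $\CH^*(\mathcal B_\kappa)/q$ is non-zero, then so is its value in $\CH^*(Y)/q$.
\end{lemma}
\begin{proof}
The morphism $H/T\to\mathcal B$ is an iterated affine bundle. The morphism $Z\to H/T$ is a product of $\gm$-torsors whose classes are divisible by $q$. By homotopy invariance and localization, $\CH^*(\mathcal B_\kappa)/q\to\CH^*(Z_\kappa)/q$ is an isomorphism.

For every \'etale $A$-algebra $A'$ with $A'/\pi=A/\pi$ there is a specialization homomorphism $\CH^*(A'[\frac1\pi])\to\CH^*(Z_\kappa)$. It is compatible with Chern classes of line bundles on $A'$; see~\cite[Sect.~20.3]{Ful}. If the polynomial vanished in $\CH^*(Y)/q$, it would vanish in $\CH^*(A'[\frac1\pi])/q$ for some $A'$, and hence in $\CH^*(Z_\kappa)/q$.
\end{proof}

\subsection{A cycle attached to a Brauer class}
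We recall two facts about a smooth, or pro-smooth, scheme $Y$ over a field of characteristic zero.

First, for $j=1,2$ the natural map $H^{j,j}(Y,\Z/m)\to H^j(Y,\mu_m^{\otimes j})$ is an isomorphism, compatible with products and with change of coefficients. For $j=2$ this is the weight two case of the Beilinson--Lichtenbaum conjecture, a consequence of the Merkurjev--Suslin theorem~\cite{MS,GL}.

Second, motivic cohomology modulo $3$ carries a Bockstein $\delta$ of bidegree $(1,0)$ and a reduced power operation $P^1$ of bidegree $(4,2)$. The operation $\delta$ is a graded derivation, and $P^1(xy)=P^1(x)y+xP^1(y)$. One has $P^1(c)=c^3$ for $c\in H^{2,1}$ and $P^1(\xi)=0$ for $\xi\in H^{1,1}$; see~\cite[Sects.~8--9]{Voe}. For $\xi\in H^{1,1}(Y,\Z/3)=H^1(Y,\mu_3)$, the class $\delta\xi\in\Pic(Y)/3$ is, up to a universal sign, that of the line bundle associated with the $\mu_3$-torsor $\xi$.

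\begin{proposition}\label{pr:rho}
Let $m=3^k$ with $k\ge1$. Let $L$ be a field of characteristic zero containing a primitive $3m$-th root of unity $\zeta$. For pro-smooth $L$-schemes $Y$ there are homomorphisms
\[
    \rho\colon\Br(Y)[m]\to\CH^4(Y)/3,
\]
compatible with pullbacks, with the following property. Let $y\in H^2(Y,\mu_3)$ and $\xi_1,\xi_2\in H^1(Y,\mu_3)$ satisfy $y\otimes\zeta^m=\xi_1\cup\xi_2$. Put $d_j:=\delta\xi_j$. Then $\rho$ sends the Brauer class of $y$ to $d_1^3d_2-d_1d_2^3$.
\end{proposition}
\begin{proof}
Let $\delta_m$ be the connecting homomorphism of the sequence $0\to\Z/3\to\Z/3m\to\Z/m\to0$. Consider the composition
\begin{multline*}
    H^2(Y,\mu_m)\xrightarrow{\otimes\zeta^3}H^2(Y,\mu_m^{\otimes2})=H^{2,2}(Y,\Z/m)\\
    \xrightarrow{\delta_m}H^{3,2}(Y,\Z/3)\xrightarrow{\delta P^1}H^{8,4}(Y,\Z/3).
\end{multline*}
The class of a line bundle in $H^2(Y,\mu_m)$ lifts to $H^2(Y,\mu_{3m})$. After tensoring with $\zeta$, we see that its image in $H^{2,2}(Y,\Z/m)$ lifts to $H^{2,2}(Y,\Z/3m)$, so it is killed by $\delta_m$. By the Kummer sequence, the composition therefore factors through $\Br(Y)[m]$. This defines $\rho$.

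The composition of $\delta_m$ with the map induced by $\Z/3\hookrightarrow\Z/m$ is $\delta$. Hence $\rho$ sends the class of $y$ to
\[
    \delta P^1\delta(\xi_1\xi_2)=\delta P^1(d_1\xi_2-\xi_1d_2)
    =\delta(d_1^3\xi_2-\xi_1d_2^3)=d_1^3d_2-d_1d_2^3.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{th:Gm}}\label{sect:Gm}
\subsection{A class on the complement of a hypersurface}\label{sect:hyp}
Let $V$ be the standard symplectic module of rank $4$ over $\Z[\frac12]$. Let $B$ be the coordinate ring of the affine space of triples
\[
    (X,\phi,\psi)\in\mathfrak{sp}(V)\times(V^*)^{\otimes3}\times V^{\otimes3}.
\]
It is a polynomial ring in $10+64+64=138$ variables, graded by total degree.

The characteristic polynomial of $X$ has the form $s^4-a_2s^2+a_4$. Put
\[
    \widetilde B:=B[\lambda_1,\lambda_2]/(\lambda_1^2+\lambda_2^2-a_2,\ \lambda_1^2\lambda_2^2-a_4).
\]
The group $W$ of signed permutations of $\lambda_1,\lambda_2$ has order $8$ and acts on $\widetilde B$ with ring of invariants $B$. Let $\det\colon W\to\{\pm1\}$ be its determinant character. The element
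\[
    \sqrt\Delta:=\lambda_1\lambda_2(\lambda_1^2-\lambda_2^2)
\]
transforms by $\det$. Its square $\Delta$ lies in $B$ and is homogeneous of degree $8$. Over the locus $\Delta\ne0$ the cover $\Spec\widetilde B\to\Spec B$ is a $W$-torsor. On this cover $V$ splits into eigenline bundles $\ell_\lambda$ of $X$, indexed by $\lambda\in\{\pm\lambda_1,\pm\lambda_2\}$.

For each such $\lambda$ put $e_\lambda:=\prod_{\lambda'\ne\lambda}(X-\lambda')$. Where $\Delta\ne0$, this is an invertible multiple of the projector onto $\ell_\lambda$. Define
\[
    n:=\prod_\lambda\bigl\langle\phi,\ e_\lambda^{\otimes3}\psi\bigr\rangle,\qquad g:=\Delta n^2.
\]
The element $n$ is $W$-invariant, so $n\in B$. It is homogeneous of degree $44$, and $g$ is homogeneous of degree $96$.

Let $U:=\Spec B_\Q[\frac1g]$, and let $\widetilde U\to U$ be the induced $W$-torsor. On $\widetilde U$ the form $\phi$ vanishes nowhere on $\ell_\lambda^{\otimes3}$. Thus
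\[
    \{v\in\ell_\lambda:\ \phi(v^{\otimes3})=1\}
\]
is a $\mu_3$-torsor with associated line bundle $\ell_\lambda$. Let $\chi_\lambda\in H^1(\widetilde U,\mu_3)$ be its class. The group $W$ permutes these four classes as it permutes the eigenvalues. Put
\[
    \xi_j:=\chi_{\lambda_j}-\chi_{-\lambda_j}\qquad(j=1,2).
\]
A sign change of $\lambda_j$ changes the sign of $\xi_j$, and the transposition exchanges $\xi_1$ and $\xi_2$. Since the cup product is graded commutative, $\xi_1\cup\xi_2\in H^2(\widetilde U,\mu_3^{\otimes2})$ transforms by $\det$.

Let $\varepsilon$ be the rank one $\F_3$-local system on $U$ defined by the double cover $U(\sqrt\Delta)$. It is trivialized on $\widetilde U$. As $|W|$ is prime to $3$, the Hochschild--Serre spectral sequence gives a class
\[
    y_0\in H^2(U,\mu_3^{\otimes2}\otimes\varepsilon)
\]
whose pullback to $\widetilde U$ is $\xi_1\cup\xi_2$.

\subsection{The ring and the class}
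Let $\fm\subset B[z]$ be the maximal ideal generated by $3$, by $z$ and by the variables of $B$. Put
\[
    R:=B[z]_\fm/(g+3-9z).
\]
The equation is congruent to $3$ modulo $\fm^2$. So $R$ is a regular local ring with residue field $\F_3$. After inverting $3$ the equation can be solved for $z$. Therefore
\begin{equation}\label{eq:open}
    R[\tfrac13]\text{ is a localization of the polynomial ring }B_\Q.
\end{equation}

Let $R^h$ be the henselization of $R$ along $3$. By Hensel's lemma $1-3z$ is the square of a unit of $R^h$, and we have
\[
    \Delta n^2=g=-3(1-3z).
\]
So $\Spec R^h[\frac13]$ maps to $U$, and on it $\Delta$ equals $-3$ times the square of a unit. The $\F_3$-local system defined by $\sqrt{-3}$ is $\mu_3$, and $\mu_3^{\otimes2}$ is constant. Hence over $R^h[\frac13]$ we may fix an isomorphism
\begin{equation}\label{eq:twist}
    \mu_3^{\otimes2}\otimes\varepsilon\simeq\mu_3.
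\end{equation}
It turns the pullback of $y_0$ into a class $y\in H^2(R^h[\frac13],\mu_3)$. Let $\beta\in\Br(R^h[\frac13])$ be the image of $y$, and put
\[
    \alpha:=\partial\beta\in H^3(R,\gm).
\]
Then $3\alpha=0$, and $\alpha$ dies over $K$ by Lemma~\ref{lm:MV}. It remains to prove that $\alpha\ne0$.

\subsection{Restriction to a test scheme}
Fix $m=3^k$ with $k\ge1$. Let $L$ be a number field containing $i=\sqrt{-1}$, a primitive $3m$-th root of unity $\zeta$, and an element $\theta$ with
\[
    \theta^{96}=3\cdot2^{-50}.
\]
Let $O$ be the local ring of $L$ at a prime above $3$, with uniformizer $\pi$. Note that $\theta\in\pi O$. Let $Z=\Spec A$ and $Y$ be as in Section~\ref{sect:test}, with $H=\Sp_4$ and $q=3$.

Let $v_1,v_2,v_{-1},v_{-2}$ be the standard symplectic basis of $V$, with dual basis $v_j^*$. Let $D\in\mathfrak{sp}(V)$ be the diagonal element with eigenvalues $1,i,-1,-i$ on these vectors. To $h\in\Sp_4$ we assign
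\begin{gather*}
    X=\theta\,hDh^{-1},\qquad
    \phi=\theta\sum_j(hv_j^*)^{\otimes3},\qquad
    \psi=\theta\sum_j(hv_j)^{\otimes3},\\
    \lambda_1=\theta,\qquad\lambda_2=i\theta,\qquad z=0.
\end{gather*}
These expressions are invariant under right multiplication of $h$ by $T[3]$. So they define a homomorphism $\widetilde B[z]\to A$.

Let us compute the image of $g$. We have $\Delta=-4\theta^8$. For the eigenvalue $\lambda=\theta\omega$, where $\omega^4=1$, the operator $e_\lambda$ is $4\theta^3\omega^3$ times the projector. The corresponding factor of $n$ is thus $4^3\theta^{11}\omega^9$. Consequently
\[
    g=-4\theta^8\cdot4^{24}\theta^{88}=-2^{50}\theta^{96}=-3.
\]
So the equation $g+3-9z=0$ holds in $A$. Moreover $\fm$ maps into $\pi A$, which lies in the Jacobson radical of $A^h$. We obtain a homomorphism $R\to A^h$. By the universal property of henselizations, it extends to
\begin{equation}\label{eq:factor}
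    R^h\to R^h_\fm\to A^h,
\end{equation}
where $R^h_\fm$ is the henselization of $R$ at its maximal ideal. In particular we have a morphism $Y\to\Spec R^h[\frac13]$. Its composition with the morphism to $U$ comes with a lift to $\widetilde U$.

\begin{lemma}\label{lm:nonzero}
We have $\rho(\beta|_Y)\ne0$ in $\CH^4(Y)/3$.
\end{lemma}
\begin{proof}
The lift to $\widetilde U$ trivializes $\varepsilon$ on $Y$. Combining this with~\eqref{eq:twist} and with tensoring by $\zeta^m$, we get an automorphism of $\mu_3^{\otimes2}$ on $Y$. It equals $\pm1$, because $Y$ is connected. Hence $y|_Y\otimes\zeta^m=\pm\xi_1\cup\xi_2$.

For $j=1,2$, let $c_j$ be the first Chern class of the line bundle spanned by $hv_j$. The pullbacks of $\ell_{\lambda_j}$ and $\ell_{-\lambda_j}$ to $Y$ have Chern classes $c_j$ and $-c_j$. So $\delta\xi_j=\pm2c_j$, and Proposition~\ref{pr:rho} gives
\[
    \rho(\beta|_Y)=\pm(c_1^3c_2-c_1c_2^3).
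\]

We evaluate this polynomial on the flag variety $\mathcal B$ of $\Sp_4$. The total Chern class of the trivial bundle $V$ is $(1-c_1^2)(1-c_2^2)$, so $c_1^2+c_2^2=0$. The polynomial therefore equals $2c_1^3c_2$. Now $\mathcal B$ is a $\P^1$-bundle over $\P^3=\P(V)$. The class $-c_1$ is the pullback of the hyperplane class, and $c_2$ has degree $-1$ on the fibers. Thus $c_1^3c_2$ is a zero-cycle of degree one, and $2c_1^3c_2$ is non-zero modulo $3$. We conclude by Lemma~\ref{lm:test}.
\end{proof}

\subsection{End of the proof}
Assume that $\alpha=0$. By Lemma~\ref{lm:MV}, $\beta$ is the sum of the pullbacks of classes
\[
    \beta_1\in\Br(R[\tfrac13])\quad\text{and}\quad\beta_2\in\Br(R^h).
\]
Both groups are torsion. Passing to $3$-primary components, we may assume that $\beta_1$ is killed by some $m=3^k$ with $k\ge1$. Form $L$ and $Y$ for this $m$.

We have $\Br(R^h_\fm)=\Br(\F_3)=0$. So~\eqref{eq:factor} shows that $\beta_2|_Y=0$, and hence $\beta|_Y=\beta_1|_Y$.

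By~\eqref{eq:open}, $\beta_1$ is the pullback of an $m$-torsion Brauer class on an open subscheme $\Omega\subset\A^{138}_\Q$. Hence $\rho(\beta_1|_Y)$ is pulled back from $\CH^4(\Omega_L)/3$. This group is zero, because $\Omega_L$ is open in an affine space. This contradicts Lemma~\ref{lm:nonzero}. Theorem~\ref{th:Gm} is proved.\qed

\begin{remark}
The class $\alpha$ is the image of $\partial y\in H^3(R,\mu_3)$. So $H^3(R,\mu_3)\to H^3(K,\mu_3)$ is not injective either.
\end{remark}

\begin{remark}\label{rem:three}
The polynomial $c_1^pc_2-c_1c_2^p$ is, up to a scalar, the product of the $p+1$ pairwise non-proportional linear forms over $\F_p$. For $p=3$ these forms are the four positive roots of $\Sp_4$. This is why the polynomial survives on the flag variety.
\end{remark}

\section{Proof of Theorem~\ref{th:finite}}\label{sect:finite}
We first derive part~(ii) from part~(i).

\begin{proof}[Derivation of\/ {\rm(ii)} from\/ {\rm(i)}]
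Suppose that $\bG$ is of multiplicative type. We recall the argument of Colliot-Th\'el\`ene and Sansuc. There is an exact sequence $1\to\bG\to\mathbf S\to\mathbf P\to1$ over $R$, with $\mathbf S$ a flasque torus and $\mathbf P$ a quasi-trivial torus, and $H^2(R,\mathbf S)$ injects into $H^2(K,\mathbf S)$; see~\cite[Prop.~1.3, Thm.~2.2]{CTS}. Since $H^1(R,\mathbf P)=0$, the group $H^2(R,\bG)$ injects into $H^2(K,\mathbf S)$, hence into $H^2(K,\bG)$.

Conversely, suppose that injectivity always holds. By~(i), $\bG^\vee(\overline\Q)$ is unramified at $p$, so $\bG^\vee_\Q$ has a finite \'etale model over $\Z_{(p)}$. For odd $p$, finite flat commutative models over $\Z_{(p)}$ are unique~\cite[Thm.~3.3.3]{Ray}. Thus $\bG^\vee$ is \'etale.
\end{proof}

The rest of this section is devoted to part~(i).

\subsection{Choice of a ramified extension}
Let $q\ge2$ be an integer killing $\bG$. Let $L/\Q$ be a finite Galois extension over which all homomorphisms $\mu_q\to\bG_{\overline\Q}$ and $\bG_{\overline\Q}\to\mu_q$ are defined. Composition gives a perfect Galois-invariant pairing $\langle\ ,\ \rangle$ between these two groups of homomorphisms, with values in $\Z/q$.

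Let $I$ be the inertia group of a prime of $L$ above $p$. By assumption there are $\sigma\in I$, $\iota\colon\mu_q\to\bG_L$ and $x\colon\bG_L\to\mu_q$ such that
\begin{equation}\label{eq:ram}
    \langle x,\sigma\iota\rangle\ne\langle x,\iota\rangle.
\end{equation}

Put $L_0:=L^I$, and let $O_0\subset O$ be the local rings of $L_0$ and $L$ at the chosen prime. Then $p$ is a uniformizer of $O_0$. We have $O=O_0[\pi]$ for a uniformizer $\pi$ of $O$, and the minimal polynomial
\[
    F(s)=\prod_{\tau\in I}(s-\tau\pi)\in O_0[s]
\]
is an Eisenstein polynomial of degree $e=|I|\ge2$.

\subsection{The ring and the class}
Let $B$ be the polynomial ring over $O_0$ in the variables $t,u,v$ and in the coefficients of two generic polynomials $r_1(s),r_2(s)$ of degree less than $e$. Put
\[
    P(s):=F(s)-F(t)+uv,\qquad B':=B[s]/(P),\qquad\fa:=(t-s,u)\subset B'.
\]
We have $\Nm_{B'/B}(t-s)=P(t)=uv$. Consider the element
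\[
    h:=r_1(s)(t-s)^q+r_2(s)u^q\in\fa^q.
\]
Modulo $u^q$, its norm is $\Nm(r_1)(uv)^q$. So $\Nm(h)=nu^q$ for some $n\in B$, homogeneous of degree $e$ in the coefficients of $r_1$ and $r_2$.

Invert $\disc(P)$. Then $t-s$ and $(P(t)-P(s))/(t-s)$ generate the unit ideal of $B'$, and their product is $uv$. So $\fa$ is generated by $u$ near the locus $s=t$, and is the unit ideal elsewhere. Thus $\fa$ is invertible, with norm $(u)$. If we also invert $n$, then $h$ generates $\fa^q$. The pair $(\fa,h)$ defines a class
\[
    \chi\in H^1\bigl(B'[\tfrac1{n\disc(P)}],\mu_q\bigr)
\]
with associated line bundle $\fa$.

Choose $N\ge2$ such that $\disc(F)^2$ divides $p^{N-1}$ in $O_0$, and put $\varpi:=pn$. Let $\fm\subset B[z]$ be the maximal ideal generated by $p$ and all the variables. Define
\[
    R:=B[z]_\fm/\bigl(F(t)-uv-\varpi^Nz\bigr).
\]
Modulo $\fm^2$ the equation is $F(0)$, which is $p$ times a unit. So $R$ is regular, and it is flat over $\Z_{(p)}$. Solving for $z$, we see that $R[\frac1\varpi]$ is a localization of a polynomial ring over $L_0$.

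Let $R^h$ be the henselization of $R$ along $\varpi$; it is a local ring. Over $R$ we have $P=F-\varpi^Nz$. By the choice of $N$, the element $\disc(P)$ is $\disc(F)$ times a unit of $R^h$.

We claim that $P$ has a root $\pi'\in R^h\otimes_{O_0}O$. Indeed, substitute $s=\pi+F'(\pi)w$ in $P(s)=0$ and divide by $F'(\pi)^2$. We get an equation of the form
\begin{equation}\label{eq:hensel}
    w+w^2Q(w)=\varpi zc,
\end{equation}
where $Q\in O[w]$ and $c\in R^h\otimes_{O_0}O$. It has a solution $w\equiv0\pmod\varpi$ by Hensel's lemma. Since $1+wQ(w)$ is a unit, \eqref{eq:hensel} shows that $w$ is a multiple of $z$. Thus $\pi'\equiv\pi\pmod z$.

Sending $s$ to $\pi'$, we pull $\chi$ back to $R^h[\frac1\varpi]\otimes_{L_0}L$. We push the result forward along $\iota$ and take its trace to $R^h[\frac1\varpi]$. This gives a class
\[
    y\in H^1(R^h[\tfrac1\varpi],\bG).
\]
We will show that $\partial y\in H^2(R,\bG)$ is non-zero. By Lemma~\ref{lm:MV}, this proves part~(i).

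\subsection{Restriction to a test scheme}
Let $Z=\Spec A$ and $Y$ be as in Section~\ref{sect:test}, with $H=\SL_2$. Write $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ for the coordinates on $\SL_2$. Under $T[q]=\mu_q$, the functions $a,c$ have weight $1$ and $b,d$ have weight $-1$. The functions of weight $-1$ form an invertible $A$-module $\Lambda$. The corresponding line bundle on $\mathcal B=\P^1$ generates the Picard group. By Lemma~\ref{lm:test}, $\Lambda$ has order exactly $q$ in $\Pic(Y)$.

Put $\eta:=\sigma\pi-\pi$, and define elements of $\pi A$ by
\[
    t:=\pi+\eta\,ad,\qquad
    u:=\eta\,ab\prod_{\tau\ne1,\sigma}(t-\tau\pi),\qquad
    v:=\eta\,cd,\qquad z:=0.
\]
Since $t-\sigma\pi=\eta\,bc$, we have $F(t)=uv$.

Consider the invertible ideals $\fa_\tau:=(t-\tau\pi,u)$ of $A[\frac1\pi]$. Their product is $(u)$, and we can compute each of them.
\begin{itemize}
    \item If $\tau\ne1,\sigma$, then $\fa_\tau=(t-\tau\pi)$ is principal.
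    \item Modulo $d$, both $b$ and $\prod_{\tau\ne1,\sigma}(t-\tau\pi)$ are units of $L[\SL_2]$. So $\fa_1$ generates the ideal $(a)$ of $L[\SL_2]$. Hence $\fa_1\simeq\Lambda$.
    \item In the same way, $\fa_\sigma$ generates $(b)$. Hence $\fa_\sigma\simeq\Lambda^{-1}$.
\end{itemize}

In particular, each ideal $\fa_\tau^q=((t-\tau\pi)^q,u^q)$ is principal. By Lagrange interpolation there are $r_1,r_2\in A[\frac1\pi][s]$ of degree less than $e$ such that
\[
    r_1(\tau\pi)(t-\tau\pi)^q+r_2(\tau\pi)u^q
\]
generates $\fa_\tau^q$ for every $\tau\in I$. Multiplying $r_1$ and $r_2$ by the same power of $p$, we may assume that their coefficients lie in $\pi A$.

These choices define an $O_0$-homomorphism $B[z]\to A$ that kills the equation of $R$ and sends $\fm$ into $\pi A$. The product of the generators above is $nu^q$, and it generates $(u^q)$. So $n$ maps to a unit of $A[\frac1\pi]$. We obtain a homomorphism $R^h\to A^h$ and a morphism $Y\to\Spec R^h[\frac1\varpi]$.

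Since $Y$ is an $L$-scheme, the character $x$ gives a homomorphism $x_*\colon H^1(Y,\bG)\to\Pic(Y)$. As $z\mapsto0$, the conjugates of $\pi'$ map to the elements $\tau\pi$. By the definition of the trace,
\[
    x_*(y|_Y)=\bigotimes_{\tau\in I}\fa_\tau^{\otimes\langle x,\tau\iota\rangle}
    =\Lambda^{\otimes(\langle x,\iota\rangle-\langle x,\sigma\iota\rangle)}.
\]
This line bundle is non-trivial by~\eqref{eq:ram}.

\subsection{End of the proof}
Assume that $\partial y=0$. Then $y$ is the sum of the pullbacks of classes $y_1\in H^1(R[\frac1\varpi],\bG)$ and $y_2\in H^1(R^h,\bG)$.

The line bundle $x_*(y_1|_Y)$ comes from $R[\frac1\varpi]\otimes_{L_0}L$. This ring is a localization of a polynomial ring over $L$, so the line bundle is trivial.

Since $\bG^\vee$ is finite, $x$ extends to a homomorphism $\bG_O\to\gm$. So $x_*(y_2|_Y)$ comes from the semilocal ring $R^h\otimes_{O_0}O$, and it is trivial as well. Thus $x_*(y|_Y)$ is trivial, a contradiction.\qed

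\section{Proof of Theorem~\ref{th:Nis}}\label{sect:Nis}
Here the obstruction is a reciprocity law rather than a cycle.

\subsection{Kato's reciprocity law}
Let $S$ be a complete regular local ring of dimension two, with fraction field $K_S$ of characteristic zero and perfect residue field $k$ of characteristic $p$. Let $m$ be a power of $p$. Kato~\cite[Sect.~1, Prop.~1.7]{Kato} constructs a complex
\begin{equation}\label{eq:Kato}
    H^3(K_S,\mu_m^{\otimes2})\xrightarrow{(r_v)}\bigoplus_v\Br(\kappa(v))[m]\to H^1(k,\Z/m),
\end{equation}
where $v$ runs over the primes of height one. Let $\widehat S_v$ be the completed local ring at $v$. We use the following properties of~\eqref{eq:Kato}.

\smallskip
(a) The map $r_v$ factors through the completion at $v$. Let $\chi\in H^1(\widehat S_v,\Z/m)$ have reduction $\bar\chi$, and let $w$ be a unit of $\widehat S_v$. Then $r_v(\chi\cup w'\cup w)=\pm v(w')\,(\bar\chi\cup\bar w)$ for every non-zero $w'\in\widehat S_v$.

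\smallskip
(b) If $\gamma\in\Br(\widehat S_v)[m]$ and $w$ is a unit, then $r_v(\gamma\cup w)=0$. This is standard when $\kappa(v)$ has characteristic zero. In characteristic $p$ it follows from~(a), because $\Br(\widehat S_v)[m]=\Br(\kappa(v))[m]$ is generated by cyclic algebras.

\smallskip
(c) If $S/v=k[[f]]$, then the component of the second map at $v$ is the usual residue of Brauer classes. By Schmid's formula~\cite[Ch.~XIV, Sect.~5]{Ser}, the residue of the Artin--Schreier symbol $[c,w)$ is, up to sign, the class of $\Res(c\,dw/w)$ in
\[
    k/\{a^p-a\}=H^1(k,\Z/p)\subset H^1(k,\Z/m).
\]

\subsection{The classes}
Let $A:=R_f$, and let $A^h$ be its henselization along $b$. The ring $A/b$ has characteristic $p$, and $H^1(A^h,\Z/p)=H^1(A/b,\Z/p)$. Consider finite sums
\[
    c=\sum_ja_jf^{-j}\in A/b,\qquad a_j\in\F_p,
\]
where $j$ runs over positive integers prime to $p$. Let $\chi_c\in H^1(A^h,\Z/p)$ be the lift of the Artin--Schreier class of $c$. Let $\gamma_c\in\Br(A^h[\frac1b])$ be the class of $\chi_c\cup b$.

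The map $c\mapsto\partial\gamma_c$ is additive. By Lemma~\ref{lm:MV}, it takes values in the kernel of $H^3(R_f,\gm)\to H^3(K,\gm)$. So it is enough to prove that $\partial\gamma_c\ne0$ whenever $c\ne0$.

\subsection{End of the proof}
Assume that $c\ne0$ and $\partial\gamma_c=0$. Then $\gamma_c=\gamma_1+\gamma_2$ with $\gamma_1\in\Br(A[\frac1b])$ and $\gamma_2\in\Br(A^h)$. Passing to $p$-primary components, we may assume that both are killed by a power $m$ of $p$.

Let $k_0$ be the residue field of the regular local ring $R_{(b,f)}$. Let $k$ be the perfect closure of the rational function field $k_0(s)$. By~\cite[Ch.~0, Prop.~10.3.1]{EGA}, there is a faithfully flat homomorphism $R_{(b,f)}\to S$, where $S$ is a complete regular local ring with regular system of parameters $b,f$ and residue field $k$. We have $S/b=k[[f]]$. Since $f$ does not divide $p$ in $R$, it does not divide $p$ in $S$. So $S/f$ has characteristic zero.

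Choose $w\in1+fS$ whose image in $k[[f]]$ is $\bar w=1+sf$. We compute the residues of $\gamma_1\cup w\in H^3(K_S,\mu_m^{\otimes2})$.
\begin{itemize}
    \item If $v\ne(b),(f)$, then $\gamma_1$ extends to $\widehat S_v$. The residue vanishes by~(b).
    \item If $v=(f)$, then $w$ is an $m$-th power in $\widehat S_v$, because $w\equiv1$ and $\kappa(v)$ has characteristic zero. The residue vanishes.
    \item If $v=(b)$, then $A\to\widehat S_v$ extends to $A^h$. So $\gamma_2$ extends to $\widehat S_v$, and $\gamma_1=\gamma_c-\gamma_2$ over its fraction field. By~(a) and~(b), the residue is $\pm[c,\bar w)$.
\end{itemize}

Since~\eqref{eq:Kato} is a complex, (c) shows that
\[
    \Res\Bigl(c\,\frac{d\bar w}{\bar w}\Bigr)=\sum_j(-1)^{j-1}a_js^j
\]
is trivial in $H^1(k,\Z/p)=H^1(k_0(s),\Z/p)$. But this is a polynomial in $s$ whose degree is positive and prime to $p$. It is therefore not of the form $a^p-a$ with $a\in k_0(s)$. This contradiction proves Theorem~\ref{th:Nis}.\qed

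\begin{thebibliography}{CTO}

\bibitem[AG]{AG} M.~Auslander and O.~Goldman, \emph{The Brauer group of a commutative ring}, Trans. Amer. Math. Soc. 97 (1960), 367--409.

\bibitem[AH]{AH} M.~F.~Atiyah and F.~Hirzebruch, \emph{Analytic cycles on complex manifolds}, Topology 1 (1962), 25--45.

\bibitem[BO]{BO} S.~Bloch and A.~Ogus, \emph{Gersten's conjecture and the homology of schemes}, Ann. Sci. \'Ecole Norm. Sup. (4) 7 (1974), 181--201.

\bibitem[\v{C}es]{Ces} K.~\v{C}esnavi\v{c}ius, \emph{Torsors on the complement of a smooth divisor}, arXiv:2204.08233.

\bibitem[CTO]{CTO} J.-L.~Colliot-Th\'el\`ene and M.~Ojanguren, \emph{Espaces principaux homog\`enes localement triviaux}, Publ. Math. IH\'ES 75 (1992), 97--122.

\bibitem[CTS]{CTS} J.-L.~Colliot-Th\'el\`ene and J.-J.~Sansuc, \emph{Principal homogeneous spaces under flasque tori: applications}, J. Algebra 106 (1987), 148--205.

\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. IH\'ES 11 (1961).

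\bibitem[Fed]{Fed} R.~Fedorov, \emph{On the purity conjecture of Nisnevich for torsors under reductive group schemes}, arXiv:2109.10332.

\bibitem[Fel]{Feld} N.~Feld, \emph{Finite-coefficient Gersten injectivity fails in ramified mixed characteristic}, arXiv:2608.05005.

\bibitem[FP]{FP} R.~Fedorov and I.~Panin, \emph{A proof of the Grothendieck--Serre conjecture on principal bundles over regular local rings containing infinite fields}, Publ. Math. IH\'ES 122 (2015), 169--193.

\bibitem[Ful]{Ful} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[GL]{GL} T.~Geisser and M.~Levine, \emph{The Bloch--Kato conjecture and a theorem of Suslin--Voevodsky}, J. Reine Angew. Math. 530 (2001), 55--103.

\bibitem[Gro]{Gro} A.~Grothendieck, \emph{Le groupe de Brauer II}, in: Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968, 67--87.

\bibitem[Kat]{Kato} K.~Kato, \emph{A Hasse principle for two dimensional global fields}, J. Reine Angew. Math. 366 (1986), 142--183.

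\bibitem[Liu]{Liu} F.~Liu, \emph{The unramified Grothendieck--Serre conjecture}, arXiv:2609.20015.

\bibitem[MS]{MS} A.~S.~Merkurjev and A.~A.~Suslin, \emph{$K$-cohomology of Severi--Brauer varieties and the norm residue homomorphism}, Izv. Akad. Nauk SSSR Ser. Mat. 46 (1982), 1011--1046.

\bibitem[Nis]{Nis} Ye.~Nisnevich, \emph{Rationally trivial principal homogeneous spaces, purity and arithmetic of reductive group schemes over extensions of two-dimensional regular local rings}, C. R. Acad. Sci. Paris S\'er. I Math. 309 (1989), 651--655.

\bibitem[OAI]{OAI} OpenAI, \emph{An integral counterexample to Gersten's conjecture} and \emph{An integral degree-three Gersten counterexample}, preprints, 2026, github.com/openai/math.

\bibitem[Pan]{Panin} I.~Panin, \emph{Proof of the Grothendieck--Serre conjecture on principal bundles over regular local rings containing a field}, Izv. Math. 84 (2020), 780--795.

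\bibitem[Ray]{Ray} M.~Raynaud, \emph{Sch\'emas en groupes de type $(p,\dots,p)$}, Bull. Soc. Math. France 102 (1974), 241--280.

\bibitem[Sak]{Sak} M.~Sakagaito, \emph{On \'etale hypercohomology of henselian regular local rings with values in $p$-adic \'etale Tate twists}, arXiv:2002.04797.

\bibitem[Ser]{Ser} J.-P.~Serre, \emph{Local fields}, Graduate Texts in Mathematics 67, Springer, 1979.

\bibitem[Tot]{Tot} B.~Totaro, \emph{Torsion algebraic cycles and complex cobordism}, J. Amer. Math. Soc. 10 (1997), 467--493.

\bibitem[Tur]{Tur} A.~Tursunbaev, \emph{The Colliot-Th\'el\`ene conjecture on the isotropy of quadratic forms}, arXiv:2612.04284.

\bibitem[Vis]{Vis} A.~Vistoli, \emph{On the cohomology and the Chow ring of the classifying space of $\PGL_p$}, J. Reine Angew. Math. 610 (2007), 181--227.

\bibitem[Voe]{Voe} V.~Voevodsky, \emph{Reduced power operations in motivic cohomology}, Publ. Math. IH\'ES 98 (2003), 1--57.

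\end{thebibliography}
\end{document}
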